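\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\um}{\underline{m}}
\newcommand{\uF}{\underline{F}}
\newcommand{\Sp}{\mathcal{S}_c^{+}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Optimality of Self-Distillation\\
under Spiked Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecoiu, Mukherjee and Sur proved that, in high-dimensional linear regression
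with $s$ covariance spikes, the best spectral shrinkage estimator is reached by
$s$ steps of self-distillation and by no fewer. We give a short proof under the
same hypotheses. It rests on one computation: the gradient of the limiting risk
at a ridge estimator is a bulk term plus $s$ spike terms. The bulk term vanishes
at the $s+1$ zeros of an explicit rational function $D$, and the partial fraction
expansion of $1/D$ supplies a combination of these $s+1$ ridge estimators in
which the spike terms cancel. That combination is the optimal estimator. Its
weights are visibly nonzero, which shows that $s$ steps are necessary. Their
signs give an explicit $s$-step procedure that starts from a ridge estimator with
positive penalty.
\end{abstract}

\tableofcontents

\section{Introduction}

In distillation, a model is trained on the predictions of another model
\cite{HVD}. In self-distillation the two models have the same form
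\cite{Furlanello}. For linear regression this means refitting a ridge estimator
several times, each time on a mixture of the observed responses and the previous
fitted values. Each refit rescales the data along the eigenvectors of the sample
covariance matrix, so the result is a spectral shrinkage estimator.

Lecoiu, Mukherjee and Sur \cite{LMS} determined how much this procedure can
achieve when the dimension is proportional to the sample size. If the population
covariance has $s$ spikes, the limiting prediction risk has an essentially unique
minimizer among spectral shrinkage rules, and this minimizer is rational
\cite[Theorem~3.1]{LMS}. Their main theorem states that $s$ steps of
self-distillation produce it and that fewer steps cannot
\cite[Theorem~3.4]{LMS}.

This paper gives a shorter proof of both statements. Its contributions are as
follows.
\begin{enumerate}
\item We write the optimal rule as an explicit combination of $s+1$ ridge rules
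and check that the gradient of the risk vanishes there
(Theorem~\ref{thm:rule}). The proof needs neither the densities nor the atom
masses of the spiked spectral laws, and it solves no operator equation.
\item We obtain the penalties and weights of an optimal $s$-step procedure from
one scalar identity (Theorem~\ref{thm:sd}(a)). The initial penalty is positive
and every distillation weight exceeds one.
\item We deduce that $s$ steps are necessary by counting poles
(Theorem~\ref{thm:sd}(b)). The formula for the optimal rule displays its nonzero
residues, so no separate coprimality argument is required.
\end{enumerate}
No result of \cite{LMS} is assumed. The outside inputs are four standard facts on
random matrices and quadratic forms, stated in Appendix~\ref{app:facts}. We do
not treat the other topics of \cite{LMS}, such as general covariance matrices,
cross-validation and federated learning.

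\subsection{Related Work}

The only earlier proof known to us is that of \cite{LMS}. It computes the density
and atoms of each spiked spectral law, using results of Green and Romanov
\cite{GR}. It then expresses the risk in a weighted $L^2$ space through
Radon--Nikodym derivatives, and obtains the optimizer from a linear system with a
Gram matrix. The distillation parameters come from an inductive interpolation
lemma. Necessity requires a further chain of lemmas showing that the numerator
and denominator of the optimizer have no common root.

Several of our ingredients originate in that paper. The risk formula
(Lemma~\ref{lem:risk}) and the change of measure (Lemma~\ref{lem:spiked}(b)) are
theirs, and we prove them again here. They also remark that the optimizer is a
weighted sum of ridge rules. Most importantly, having found the optimizer, they
show in their Appendix~E that its residues satisfy linear relations equivalent to
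\eqref{eq:cancel} below. We argue in the opposite direction and construct the
optimizer from those relations. The step that makes this possible is the gradient
formula of Lemma~\ref{lem:grad}. The spectral law in the direction of a spike is
also studied by Noiry \cite{Noiry}, and our location of the zeros of $D$ is the
usual argument for secular equations \cite{Golub}.

Earlier analyses of self-distillation in regression include
\cite{MFB,PDO,DPR}. Among recent works on general spectral rules, Lu, Goodhill
and Hu \cite{LGH} approach the optimal risk by leave-one-out fitting of
polynomials, and refer to \cite{LMS} for the spiked optimizer. Stark,
K\"ostenberger and D\"ornemann \cite{SKD} derive limiting risks of continuous
rules and characterize when ridge regression or minimum-norm interpolation is
optimal among them. Cheng \cite{Cheng} gives deterministic approximations to the
risk of analytic rules. We use none of these results.

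\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:main} states the
results. Section~\ref{sec:outline} explains the idea of the proof, and
Section~\ref{sec:discussion} comments on the hypotheses.
Appendices~\ref{app:prelim}--\ref{app:necessity} contain the complete proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setup}

The data are $X\in\mathbb R^{n\times p}$ and $y=X\beta_0+\varepsilon$, where
$\beta_0\in\mathbb R^p$ is deterministic. Limits are taken as $n\to\infty$ with
$p/n\to c\in(0,\infty)$, and $\hS=X^\top X/n$. The hypotheses are those of
\cite{LMS}.

\begin{assumption}[Spiked covariance model]\label{as:model}
We have $X=Z\Sigma^{1/2}$ with
\[
\Sigma=\sigma_0^2I+\sum_{j=1}^s\delta_jv_jv_j^\top ,
\]
where $\sigma_0>0$, $s\ge0$ is fixed, and $v_1,\dots,v_s$ are deterministic and
orthonormal. For some $\eta>0$, the entries of $Z$ are i.i.d.\ with mean $0$,
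variance $1$ and a finite moment of order $8+\eta$. The entries of $\varepsilon$
are i.i.d.\ and independent of $X$, with mean $0$, variance $\sigma^2>0$ and a
finite moment of order $4+\eta$.
\end{assumption}

Let $\Pi_j=v_jv_j^\top$ for $j\ge1$, and let $\Pi_0=I-\sum_{j\ge1}\Pi_j$.

\begin{assumption}[Spikes and signal]\label{as:signal}
The $\delta_j$ are positive and distinct, and $\delta_i\delta_j\ne c\sigma_0^4$
for all $1\le i,j\le s$. Moreover $\|\Pi_0\beta_0\|\to\alpha_0>0$, and
$v_j^\top\beta_0\to\alpha_j\neq0$ for $1\le j\le s$.
\end{assumption}

The condition $\sigma>0$ is implicit in \cite{LMS} and cannot be dropped: if
$\sigma=0$ and $c<1$, least squares has zero risk without any distillation.

\emph{From now on $\sigma_0=1$.} This loses no generality. In the definitions
below, replacing $X$, $\beta_0$, $\delta_j$, $\lambda_t$ and $f(x)$ by
$X/\sigma_0$, $\sigma_0\beta_0$, $\delta_j/\sigma_0^2$, $\lambda_t/\sigma_0^2$
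and $\sigma_0^2f(\sigma_0^2x)$ changes neither the responses nor the predictions.

Put $\delta_0=0$ and $\tau_j=1+\delta_j$, so that
$\Sigma=\sum_{j=0}^s\tau_j\Pi_j$. Define
\[
x_\pm=(1\pm\sqrt c)^2,\qquad
x_j^\star=\frac{\tau_j(\delta_j+c)}{\delta_j}
=1+c+\delta_j+\frac c{\delta_j}\quad(1\le j\le s).
\]
We have $x_j^\star-x_+=(\delta_j-\sqrt c)^2/\delta_j$ and
$x_i^\star-x_j^\star=(\delta_i-\delta_j)(1-c/(\delta_i\delta_j))$. By
Assumption~\ref{as:signal}, we may therefore label the spikes so that
$x_1^\star>\dots>x_s^\star>x_+$.

\begin{definition}[Limiting spectral support]
The set $\Sp$ consists of the bulk $[x_-,x_+]$, the points $x_j^\star$ with
$\delta_j>\sqrt c$, and the point $0$ if $c>1$.
\end{definition}

\subsection{Self-Distillation}

Fix real penalties $\lambda_0,\dots,\lambda_k$ and real weights
$\xi_1,\dots,\xi_k$. With $\dagger$ denoting the Moore--Penrose inverse, let
$\hb^{(0)}=(\hS+\lambda_0I)^\dagger X^\top y/n$ and
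\begin{equation}\label{eq:sd}
\hb^{(t)}=(\hS+\lambda_tI)^\dagger
\Bigl[(1-\xi_t)\frac{X^\top y}{n}+\xi_t\hS\hb^{(t-1)}\Bigr],\qquad 1\le t\le k.
\end{equation}
We call $\hb^{(k)}$ the $k$-step self-distilled estimator.

\subsection{The Spectral Shrinkage Class}

\begin{definition}[Spectral shrinkage rules]
Let $\cF$ be the class of functions $f:[0,\infty)\to\mathbb R\cup\{\infty\}$ that
are finite and continuous on a neighborhood of $\Sp$. A rule $f$ defines the
estimator $\hb_f=f(\hS)X^\top y/n$, where infinite values of $f$ are replaced
by $0$.
\end{definition}

Writing \eqref{eq:sd} in an eigenbasis of $\hS$ shows that
$\hb^{(t)}=\hb_{f_t}$, where
\begin{equation}\label{eq:rec}
f_0(x)=\frac1{x+\lambda_0},\qquad
f_t(x)=\frac{1-\xi_t+\xi_t\,xf_{t-1}(x)}{x+\lambda_t}.
\end{equation}
Here $1/0$ is read as $0$, which affects only the points
$-\lambda_0,\dots,-\lambda_t$.

\subsection{Out-of-Sample Prediction Risk}

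Given the data, the mean squared error of $\hb_f$ at a new observation is
$\sigma^2+\|\hb_f-\beta_0\|_\Sigma^2$, where $\|u\|_\Sigma^2=u^\top\Sigma u$. The
quantity to be minimized is the almost sure limit
\[
\cR(f)=\lim_{n\to\infty}\|\hb_f-\beta_0\|_\Sigma^2 .
\]
Lemma~\ref{lem:risk} shows that it exists and is deterministic for every
$f\in\cF$.

\section{Main Results}\label{sec:main}

Assumptions~\ref{as:model} and~\ref{as:signal} are in force throughout.

\subsection{The Optimal Spectral Shrinkage Rule}

Let $\uF$ be the companion Marchenko--Pastur law, that is, the limiting spectral
distribution of $XX^\top/n$. Let $\um(z)=\int(x-z)^{-1}\dd\uF(x)$ be its
Stieltjes transform. Define
\begin{equation}\label{eq:D}
\nu_j(x)=1+\frac{\delta_j}{c}\Bigl(1-\frac x{\tau_j}\Bigr)\quad(0\le j\le s),
\qquad
D(x)=c\sigma^2+x\sum_{j=0}^s\frac{\alpha_j^2}{\nu_j(x)} .
\end{equation}
Thus $\nu_0=1$, and $\nu_j(x)=\delta_j(x_j^\star-x)/(c\tau_j)$ for $j\ge1$. We
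also write $\nu=\prod_j\nu_j$ and $\nu_{-j}=\nu/\nu_j$.

\begin{lemma}\label{lem:zeros}
\begin{enumerate}
\item[(a)] The function $D$ has exactly $s+1$ zeros. They are real and simple,
and can be labeled so that
\begin{equation}\label{eq:interlace}
\gamma_1>x_1^\star>\gamma_2>x_2^\star>\dots>\gamma_s>x_s^\star>0>\gamma_0 .
\end{equation}
\item[(b)] The number $\kappa=\bigl(\int D(x)^{-1}\dd\uF(x)\bigr)^{-1}$ is
positive. The weights
\[
a_k=\kappa\,\frac{\um(\gamma_k)}{D'(\gamma_k)},\qquad 0\le k\le s,
\]
satisfy $\sum_ka_k=1$, $a_k\gamma_k<0$ for every $k$, and
\begin{equation}\label{eq:cancel}
\sum_{k=0}^s\frac{a_k}{\um(\gamma_k)\,(x_j^\star-\gamma_k)}=0,
\qquad 1\le j\le s .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{theorem}[Optimal rule]\label{thm:rule}
Let
\begin{equation}\label{eq:fstar}
f_*(x)=\sum_{k=0}^s\frac{a_k}{x-\gamma_k}.
\end{equation}
\begin{enumerate}
\item[(a)] The rule $f_*$ belongs to $\cF$. A rule $f\in\cF$ minimizes $\cR$ over
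$\cF$ if and only if $f=f_*$ on $\Sp\setminus\{0\}$.
\item[(b)] We have
\begin{equation}\label{eq:ratio}
f_*(x)=\frac{\sum_{j=0}^sb_j\nu_{-j}(x)}
{x\sum_{j=0}^s\alpha_j^2\nu_{-j}(x)+c\sigma^2\nu(x)},
\end{equation}
where $(b_0,\dots,b_s)$ is the unique solution of the linear system
\eqref{eq:system}. In particular, $b_0=\alpha_0^2$.
\item[(c)] In lowest terms, $f_*$ has a numerator of degree $s$ and a denominator
of degree $s+1$.
\end{enumerate}
\end{theorem}

Both statements are proved in Appendix~\ref{app:rule}. Theorem~\ref{thm:rule}
contains \cite[Theorem~3.1]{LMS}, where $\alpha_j^2$ is written $r^2\omega_j$.
Part (b) serves only to match their parametrization and is not used afterwards.
For $s=0$ the theorem gives ridge regression with the familiar penalty
$c\sigma^2/\alpha_0^2$ \cite{Dicker,DW}.

\subsection{Optimality of Self-Distillation}

\begin{theorem}[Optimality of self-distillation]\label{thm:sd}
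Let $s\ge1$.
\begin{enumerate}
\item[(a)] The rule $f_*$ is realized by $s$-step self-distillation with
\begin{equation}\label{eq:params}
\lambda_t=-\gamma_t,\qquad \xi_t=\frac{w_{t-1}}{w_t},\qquad\text{where}\quad
w_t=\sum_{k=0}^ta_k\prod_{i=t+1}^s\Bigl(1-\frac{\gamma_i}{\gamma_k}\Bigr).
\end{equation}
The penalties are distinct, and $-\lambda_t\notin\Sp$ for every $t$. Moreover
$\lambda_0>0$, the other $s$ penalties are negative, and $\xi_t>1$ for
$1\le t\le s$.
\item[(b)] If $0\le k<s$, no choice of real penalties and weights makes the
$k$-step rule $f_k$ agree with $f_*$ on $\Sp\setminus\{0\}$. In particular,
$\cR(f_k)>\cR(f_*)$ whenever $f_k\in\cF$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.4]{LMS}. Part (a) is proved in
Appendix~\ref{app:sd} and part (b) in Appendix~\ref{app:necessity}.

\section{Proof Outline}\label{sec:outline}

\noindent\textbf{Step I: the gradient at a ridge rule.}
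The limiting risk is a convex quadratic function of $f$. It is built from the
limiting spectral laws $F_0,\dots,F_s$ of $\hS$ along the eigenspaces of
$\Sigma$, so its gradient at $f$ is a signed measure $G(f)$. At the ridge rule
$\rho_z(x)=1/(x-z)$, the Marchenko--Pastur equation gives
\[
G(\rho_z)=D(z)\,\rho_zF_0
-\frac1{\um(z)}\sum_{j=1}^s\frac{\alpha_j^2\tau_j}{x_j^\star-z}\,F_j .
\]

\medskip\noindent\textbf{Step II: cancelling the spike terms.}
At each zero $\gamma_k$ of $D$ the first term disappears. This leaves $s+1$
gradients in the span of the $s$ measures $F_1,\dots,F_s$, so they are linearly
dependent. An explicit dependence comes from the fact that
$1/D(z)=\sum_k1/\bigl(D'(\gamma_k)(z-\gamma_k)\bigr)$ vanishes at every
$x_j^\star$. Since $G$ is affine, the corresponding combination $f_*$ of ridge
rules has zero gradient and is optimal.

\medskip\noindent\textbf{Step III: one pole per step.}
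A step of \eqref{eq:rec} adds at most one pole, and $f_*$ has $s+1$ poles. Hence
$s$ steps are necessary. Running \eqref{eq:rec} backwards removes the poles of
$f_*$ one at a time, and the signs of the $a_k$ prevent any division by zero.

\section{Discussion}\label{sec:discussion}

The proof explains the number of steps. One ridge rule is always needed, and each
pole of $D$ contributes one more zero and hence one more ridge rule. The position
of a spike relative to the threshold $\sqrt c$ plays no part in this count. It
matters only in deciding at which points the optimizer is unique.

The conditions on the spike strengths in Assumption~\ref{as:signal} only ensure
that the $x_j^\star$ are distinct and different from $x_+$. For arbitrary positive
strengths, $D$ has one pole at each of the $q$ distinct values among the
$x_j^\star$. The same argument then gives Theorem~\ref{thm:rule}(a),(c) and
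Theorem~\ref{thm:sd} with $q$ in place of $s$, in line with the discussion of
boundary cases in \cite{LMS}. It also yields the minimal prediction error
$\sigma^2+\cR(f_*)=\kappa/c$, which is the harmonic mean of $D/c$ under $\uF$
(Remark~\ref{rem:value}).

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Standard Facts}\label{app:facts}

As in \cite{DS}, we write $A_n\asymp B_n$ if $\tr\Theta_n(A_n-B_n)\to0$ almost
surely for every deterministic sequence $\Theta_n$ of bounded trace norm.

\begin{enumerate}
\item[(F1)] \emph{Marchenko--Pastur law} \cite{MP,BSbook}. The probability
measure $\uF$ is supported in $[0,x_+]$. For $z\in\mathbb C\setminus[0,x_+]$ we
have $\um(z)\ne0$ and
\begin{equation}\label{eq:mp}
z\,\um(z)+\frac1{\um(z)}=c-1-z .
\end{equation}
The Marchenko--Pastur law has Stieltjes transform $-1/(z(1+\um(z)))$ and a
positive density on $(x_-,x_+)$.

\item[(F2)] \emph{Resolvent equivalent} \cite[Theorem~1]{RM}. For each nonreal
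$z$,
\[
(\hS-zI)^{-1}\asymp-z^{-1}\bigl(I+\um(z)\Sigma\bigr)^{-1}.
\]
The cited theorem has, in place of $\um(z)$, the solution $\um_n(z)$ of
$1/\um_n=-z+n^{-1}\tr\Sigma(I+\um_n\Sigma)^{-1}$. The two forms are equivalent
here because $\um_n(z)\to\um(z)$ \cite[Section~2]{BaikS} and $\Sigma$ has only
the eigenvalues $\tau_0,\dots,\tau_s$.

\item[(F3)] \emph{Location of the spectrum} \cite[Theorems~1.1--1.3]{BaikS}.
Almost surely, each neighborhood of $\Sp$ contains all eigenvalues of $\hS$ for
all large $n$.

\item[(F4)] \emph{Quadratic forms} \cite[Lemma~B.26]{BSbook}. For $q=2+\eta/2$
and every deterministic $A\in\mathbb R^{n\times n}$,
\[
\mathbb E\,|\varepsilon^\top A\varepsilon-\sigma^2\tr A|^q
\le C\,(\tr AA^\top)^{q/2},
\]
where $C$ depends only on $q$ and the law of $\varepsilon_1$.
\end{enumerate}

Every $f\in\cF$ agrees near $\Sp$ with a continuous function of compact support.
By (F3), replacing $f$ with that function almost surely leaves $f(\hS)$ unchanged
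for all large $n$.

\subsection{Limiting Spectral Laws}

\begin{lemma}\label{lem:equiv}
There are probability measures $F_0,\dots,F_s$ on $\Sp$ with Stieltjes transforms
\[
m_j(z)=-\frac1{z\,(1+\tau_j\um(z))},\qquad z\notin\mathbb R,
\]
such that $\phi(\hS)\asymp\sum_{j=0}^s\bigl(\int\phi\dd F_j\bigr)\Pi_j$ for every
$\phi\in\cF$. In particular, $F_0$ is the Marchenko--Pastur law.
\end{lemma}

\begin{proof}
Fact (F2) says that $(\hS-zI)^{-1}\asymp\sum_jm_j(z)\Pi_j$. Consider the spectral
measures of $\hS$ at a deterministic unit vector in the range of $\Pi_j$. Almost
surely, their Stieltjes transforms converge to $m_j$ on a countable dense set of
nonreal points, and by (F3) their supports approach $\Sp$. Any weak limit point
is therefore a probability measure $F_j$ on $\Sp$ with transform $m_j$.

The claimed equivalence now holds for the functions $\phi(x)=(x-z)^{-1}$ with
$z\notin\mathbb R$. Their linear span is uniformly dense among the continuous
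functions that vanish at infinity. Both sides are linear in $\phi$ and have
operator norm at most $\sup|\phi|$. The equivalence thus extends to continuous
functions of compact support, and hence to $\cF$.
\end{proof}

Let $\Omega=\mathbb C\setminus([0,x_+]\cup\{x_1^\star,\dots,x_s^\star\})$. The
Stieltjes transform $m_j$ of $F_j$ is analytic on this connected set. For a
function $h$, we write $hF_j$ for the measure $h(x)\dd F_j(x)$.

\begin{lemma}\label{lem:spiked}
For $0\le j\le s$, the following hold.
\begin{enumerate}
\item[(a)] $c\,\nu_j(z)\,m_j(z)=-\dfrac1{\tau_j}-\dfrac1{z\,\um(z)}$ for
$z\in\Omega$.
\item[(b)] $\nu_jF_j=F_0$.
\item[(c)] If $\delta_j>\sqrt c$, then $x_j^\star$ lies in the support of $F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the product and using \eqref{eq:mp} gives, for $z\notin[0,x_+]$,
\begin{equation}\label{eq:factor}
\bigl(1+\tau_j\um(z)\bigr)\Bigl(\frac z{\tau_j}+\frac1{\um(z)}\Bigr)
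=\frac z{\tau_j}+\tau_j+c-1-z=c\,\nu_j(z).
\end{equation}
This proves (a) for nonreal $z$, and then on $\Omega$ by continuity.

For (b), note that $\nu_j$ is affine:
\begin{equation}\label{eq:affine}
\nu_j(x)=\nu_j(z)-\frac{\delta_j}{c\tau_j}(x-z).
\end{equation}
By (a), the Stieltjes transform of $\nu_jF_j$ is therefore
\[
\nu_j(z)m_j(z)-\frac{\delta_j}{c\tau_j}
=-\frac1c\Bigl(1+\frac1{z\,\um(z)}\Bigr).
\]
This does not depend on $j$, so $\nu_jF_j=\nu_0F_0=F_0$.

For (c), regard \eqref{eq:mp} as a quadratic equation for $\um$. At $z=x_+$ it
has the double root $-1/(1+\sqrt c)$. Thus $\um(x)\to-1/(1+\sqrt c)$ as
$x\downarrow x_+$, while $\um(x)\to0$ as $x\to\infty$. If $\tau_j>1+\sqrt c$, it
follows that $1+\tau_j\um$ vanishes at some $x>x_+$. Then $m_j$ is unbounded near
$x$, so $x$ lies in the support of $F_j$. By \eqref{eq:factor} we have
$\nu_j(x)=0$, that is, $x=x_j^\star$.
\end{proof}

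\section{The Optimal Rule -- Proof of Theorem~\ref{thm:rule}}\label{app:rule}

\subsection{Proof of Theorem~\ref{thm:rule}}

We use Lemma~\ref{lem:zeros} and the two lemmas below. All three are proved in
the following subsections. Put $B_j(f)=\int(1-xf)\dd F_j$.

\begin{lemma}\label{lem:risk}
For every $f\in\cF$, the limit $\cR(f)$ exists almost surely and equals
\begin{equation}\label{eq:risk}
\sum_{j=0}^s\alpha_j^2\Bigl[\int(1-xf)^2\dd F_j+\delta_jB_j(f)^2\Bigr]
+c\sigma^2\int xf^2\dd F_0 .
\end{equation}
\end{lemma}

Expanding the squares in \eqref{eq:risk} gives
\begin{equation}\label{eq:expand}
\cR(f+\phi)=\cR(f)+2\int x\phi\dd G(f)+Q(\phi),
\end{equation}
where the signed measure $G(f)$ and the quadratic form $Q$ are
\begin{align}
G(f)&=c\sigma^2fF_0-\sum_{j=0}^s\alpha_j^2
\bigl(1-xf+\delta_jB_j(f)\bigr)F_j,\label{eq:G}\\
Q(\phi)&=\sum_{j=0}^s\alpha_j^2
\Bigl[\int(x\phi)^2\dd F_j+\delta_j\Bigl(\int x\phi\dd F_j\Bigr)^2\Bigr]
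+c\sigma^2\int x\phi^2\dd F_0 .\notag
\end{align}

\begin{lemma}[Gradient at a ridge rule]\label{lem:grad}
For real $z\in\Omega$ and $\rho_z(x)=1/(x-z)$,
\[
G(\rho_z)=D(z)\,\rho_zF_0
-\frac1{\um(z)}\sum_{j=1}^s\frac{\alpha_j^2\tau_j}{x_j^\star-z}\,F_j .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rule}(a) and (c)]
By \eqref{eq:interlace}, every $\gamma_k$ lies in $\Omega$, so $f_*\in\cF$. The
map $G$ is affine, $\sum_ka_k=1$ and $D(\gamma_k)=0$. Lemma~\ref{lem:grad} and
\eqref{eq:cancel} therefore give
\[
G(f_*)=\sum_{k=0}^sa_kG(\rho_{\gamma_k})
=-\sum_{j=1}^s\alpha_j^2\tau_j
\Bigl[\sum_{k=0}^s\frac{a_k}{\um(\gamma_k)(x_j^\star-\gamma_k)}\Bigr]F_j=0 .
\]
Hence $\cR(f)-\cR(f_*)=Q(f-f_*)\ge0$ for every $f\in\cF$, by \eqref{eq:expand}.
By continuity, equality holds exactly when $x(f-f_*)$ vanishes on the support of
every $F_j$. These supports lie in $\Sp$. They cover the bulk by (F1) and the
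outliers by Lemma~\ref{lem:spiked}(c). This proves (a).

All $a_k$ are nonzero, so $f_*$ has exactly $s+1$ poles, all simple. Also
$xf_*(x)\to\sum_ka_k=1$ as $x\to\infty$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}(b)]
On the bulk, $F_j=F_0/\nu_j$ by Lemma~\ref{lem:spiked}(b). There the equation
$G(f_*)=0$ reads
\[
Df_*=\sum_{j=0}^s\frac{b_j}{\nu_j},\qquad\text{where}\quad
b_j=\alpha_j^2\bigl(1+\delta_jB_j(f_*)\bigr).
\]
Both sides are rational, so they agree identically. Multiplying by $\nu$ gives
\eqref{eq:ratio}, whose denominator $P=\nu D$ vanishes only at the $\gamma_k$.
Inserting \eqref{eq:ratio} into $B_j(f_*)$ gives
\begin{equation}\label{eq:system}
b_j+\delta_j\alpha_j^2\sum_{i=0}^sH_{ji}b_i=\tau_j\alpha_j^2\quad(0\le j\le s),
\qquad H_{ji}=\int\frac{x\,\nu_{-i}}{P}\dd F_j .
\end{equation}
This is the system by which \cite{LMS} define the coefficients.

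To see that it has only one solution, let
$\Lambda=x\sum_i\alpha_i^2F_i+c\sigma^2F_0$, a positive measure.
Lemma~\ref{lem:spiked}(b) gives $\nu_{-j}F_i=\nu_{-i}F_j$, and hence
$\nu_{-j}\Lambda=PF_j$. Thus $H_{ji}=\int x\,\nu_{-i}\nu_{-j}P^{-2}\dd\Lambda$ is
a Gram matrix. A product of two positive semidefinite matrices has nonnegative
eigenvalues, so $I+\operatorname{diag}(\delta_j\alpha_j^2)H$ is invertible.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:zeros}}

By \eqref{eq:D},
\[
D(z)=c\sigma^2+\alpha_0^2z
+\sum_{j=1}^s\frac{c\tau_j\alpha_j^2}{\delta_j}\cdot\frac z{x_j^\star-z}.
\]
The derivative of $z/(x_j^\star-z)$ is $x_j^\star/(x_j^\star-z)^2>0$. The points
$x_j^\star$ cut the real line into $s+1$ intervals. On each of them $D'>0$, and
$D$ runs from $-\infty$ to $+\infty$. So each interval contains one simple zero.
There are no other zeros, because $\nu D$ is a polynomial of degree $s+1$. The
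leftmost interval contains $0$, and $D(0)=c\sigma^2>0$, so its zero is negative.
This proves (a).

The rational function $1/D$ vanishes at infinity and has simple poles at the
$\gamma_k$. Therefore
\begin{equation}\label{eq:pf}
\frac1{D(z)}=\sum_{k=0}^s\frac1{D'(\gamma_k)\,(z-\gamma_k)} .
\end{equation}
The left side vanishes at $z=x_j^\star$, which gives \eqref{eq:cancel}. Since
$D>0$ on $[0,x_+]$, we have $\kappa>0$. Integrating \eqref{eq:pf} against $\uF$
gives $1/\kappa=\sum_k\um(\gamma_k)/D'(\gamma_k)$, that is, $\sum_ka_k=1$.
Finally, $\um$ is positive on $(-\infty,0)$ and negative on $(x_+,\infty)$. Hence
$a_k$ and $\gamma_k$ have opposite signs. \qed

\subsection{Proof of Lemma~\ref{lem:risk}}

We may assume that $f$ is continuous with compact support. Put $g(x)=1-xf(x)$ and
$M=f(\hS)X^\top/n$. Then
\[
e:=\hb_f-\beta_0=-g(\hS)\beta_0+M\varepsilon,\qquad
\|e\|_\Sigma^2=\|e\|^2+\sum_{j=1}^s\delta_j(v_j^\top e)^2 .
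\]
Since $MM^\top=\hS f(\hS)^2/n$, we have the deterministic bounds
$\|M\|_{\mathrm{op}}^2=O(1/n)$ and $\|g(\hS)\|_{\mathrm{op}}=O(1)$.

Suppose that $A_n$ is a function of $X$ with $\tr A_nA_n^\top\le C/n$. Applying
(F4) conditionally on $X$ gives a moment bound of order $n^{-q/2}$, which is
summable. Hence $\varepsilon^\top A_n\varepsilon-\sigma^2\tr A_n\to0$ almost
surely. We use this for $A_n=M^\top M$, and for $A_n=M^\top uu^\top M$ with $u$
one of the vectors $g(\hS)\beta_0,v_1,\dots,v_s$. In the latter case
$\tr A_n\to0$. Thus, almost surely,
\[
\|M\varepsilon\|^2-\frac{\sigma^2}n\tr\hS f(\hS)^2\to0,\qquad
u^\top M\varepsilon\to0 .
\]
It follows that
\[
\|e\|_\Sigma^2=\beta_0^\top g(\hS)^2\beta_0
+\sum_{j=1}^s\delta_j\bigl(v_j^\top g(\hS)\beta_0\bigr)^2
+\frac{\sigma^2}n\tr\hS f(\hS)^2+o(1).
\]
Apply Lemma~\ref{lem:equiv} with the test matrices $\beta_0\beta_0^\top$,
$\beta_0v_j^\top$ and $I/n$. The three terms converge to
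$\sum_j\alpha_j^2\int g^2\dd F_j$, $\sum_j\delta_j\alpha_j^2B_j(f)^2$ and
$c\sigma^2\int xf^2\dd F_0$, respectively. Their sum is \eqref{eq:risk}. \qed

\subsection{Proof of Lemma~\ref{lem:grad}}

We have $1-x\rho_z(x)=-z/(x-z)$, and so $B_j(\rho_z)=-zm_j(z)$. Using first
Lemma~\ref{lem:spiked}(a) and then \eqref{eq:affine},
\begin{align*}
\nu_j(z)\bigl(1-x\rho_z(x)+\delta_jB_j(\rho_z)\bigr)
&=-\frac{z\,\nu_j(z)}{x-z}+\frac{\delta_jz}{c\tau_j}+\frac{\delta_j}{c\,\um(z)}\\
&=-\frac{z\,\nu_j(x)}{x-z}+\frac{\delta_j}{c\,\um(z)} .
\end{align*}
Divide by $\nu_j(z)$, multiply by $F_j$, and use $\nu_jF_j=F_0$. This gives
\[
\bigl(1-x\rho_z+\delta_jB_j(\rho_z)\bigr)F_j
=-\frac z{\nu_j(z)}\,\rho_zF_0+\frac{\delta_j}{c\,\nu_j(z)\,\um(z)}\,F_j .
\]
Substitute this into \eqref{eq:G}. The coefficient of $\rho_zF_0$ is
$c\sigma^2+z\sum_j\alpha_j^2/\nu_j(z)=D(z)$. The factor $\delta_j/(c\nu_j(z))$ is
$0$ for $j=0$ and $\tau_j/(x_j^\star-z)$ for $j\ge1$. \qed

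\begin{remark}[The minimal risk]\label{rem:value}
This remark is not needed for the theorems. Comparing \eqref{eq:risk} with
\eqref{eq:G} gives $\cR(f)=\sum_j\alpha_j^2\tau_jB_j(f)+\int xf\dd G(f)$. By
Lemma~\ref{lem:spiked}(a), $c\tau_jB_j(\rho_z)=(z+\tau_j/\um(z))/\nu_j(z)$. Hence
\[
c\,\cR(f_*)=\sum_{k=0}^sa_k\bigl(D(\gamma_k)-c\sigma^2\bigr)
+\sum_{j=0}^s\alpha_j^2\tau_j^2
\sum_{k=0}^s\frac{a_k}{\um(\gamma_k)\,\nu_j(\gamma_k)} .
\]
The inner sum vanishes for $j\ge1$, by \eqref{eq:cancel}. For $j=0$ it equals
$\kappa\sum_k1/D'(\gamma_k)=\kappa/\alpha_0^2$, as one sees by multiplying
\eqref{eq:pf} by $z$ and letting $z\to\infty$. Thus
$\sigma^2+\cR(f_*)=\kappa/c$.
\end{remark}

\section{Sufficiency of $s$ Steps -- Proof of Theorem~\ref{thm:sd}(a)}
\label{app:sd}

For $0\le k\le t\le s$, put
\[
a_{k,t}=a_k\prod_{i=t+1}^s\Bigl(1-\frac{\gamma_i}{\gamma_k}\Bigr),\qquad
h_t(x)=\sum_{k=0}^t\frac{a_{k,t}}{x-\gamma_k}.
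\]
Then $w_t=\sum_{k\le t}a_{k,t}$, $w_s=1$ and $h_s=f_*$. Fix $1\le t\le s$.
Multiply the identity
\[
\frac{x-\gamma_t}{x-\gamma_k}
=\frac{\gamma_t}{\gamma_k}
+\Bigl(1-\frac{\gamma_t}{\gamma_k}\Bigr)\frac x{x-\gamma_k}
\]
by $a_{k,t}$ and sum over $k\le t$. Since
$w_t-w_{t-1}=\gamma_t\sum_{k\le t}a_{k,t}/\gamma_k$, the result is
\begin{equation}\label{eq:peel}
(x-\gamma_t)\,h_t(x)=w_t-w_{t-1}+x\,h_{t-1}(x).
\end{equation}
By \eqref{eq:interlace}, $1-\gamma_i/\gamma_k>0$ whenever $i>k$. So $a_{k,t}$ has
the sign of $a_k$, and $a_{k,t}/\gamma_k<0$. As $\gamma_t>0$, this gives
$w_t<w_{t-1}$. Therefore $w_0>w_1>\dots>w_s=1$, and the weights
$\xi_t=w_{t-1}/w_t$ are well defined and exceed $1$.

Set $f_t=h_t/w_t$. Then $f_0=1/(x-\gamma_0)$, and dividing \eqref{eq:peel} by
$w_t$ gives the recursion \eqref{eq:rec} with the parameters \eqref{eq:params}.
The final rule is $f_s=f_*$. The assertions about the penalties
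$\lambda_t=-\gamma_t$ follow from \eqref{eq:interlace} and $x_s^\star>x_+$. In
particular, by (F3), almost surely no $\gamma_t$ is an eigenvalue of $\hS$ for
large $n$, and then $\hb^{(s)}=\hb_{f_*}$ exactly. \qed

\section{Necessity of $s$ Steps -- Proof of Theorem~\ref{thm:sd}(b)}
\label{app:necessity}

By \eqref{eq:rec} and induction, outside a finite set the $k$-step rule $f_k$ is
a polynomial divided by $\prod_{t=0}^k(x+\lambda_t)$. This rational function has
at most $k+1\le s$ poles, whereas $f_*$ has $s+1$. Two different rational
functions agree at only finitely many points, so $f_k\ne f_*$ at all but finitely
many points of the bulk. If $f_k\in\cF$, Theorem~\ref{thm:rule}(a) now gives
$\cR(f_k)>\cR(f_*)$. \qed

\end{document}
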